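\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aa}{{\mathbb A}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{center}
\large \bf A short proof of Pukhlikov's theorem\\
on singular Fano double spaces of index two
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.5cm}

\begin{quote}
\small We give a short proof of Pukhlikov's description of the rationally connected fibre spaces and the Fano varieties that are birational to a double space of index 2 and dimension $\geqslant 8$ with quadratic singularities of rank $\geqslant 8$. The range of dimensions and the codimension estimate are unchanged, and one of the three conditions of general position is removed. Maximal singularities with centres of codimension $\geqslant 4$ are excluded by projecting the self-intersection of the linear system onto a divisor. Neither the $8n^2$-inequality nor the $4n^2$-inequality for singular points is used, and subvarieties of codimension 2 no longer have to be examined degree by degree.

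Bibliography: 14 items.
\end{quote}\vspace{0.5cm}

14E05, 14E07\vspace{0.3cm}


{\bf 1. Statement of the main result.} We work over ${\mathbb C}$. Fix $M\geqslant 7$, put $\PP=\PP^{M+1}$, and let ${\cal W}$ be the projective space of all hypersurfaces $W=\{\Phi=0\}\subset\PP$ of degree $2M$. Such a hypersurface is the branch divisor of the double cover
$$
\sigma\colon V=\{y^2=\Phi(x_0,\dots,x_{M+1})\}\to\PP,\qquad V\subset\PP(1^{M+2},M).
$$
Let $H$ be the pull back of the hyperplane class, so that $K_V=-2H$. Degrees of cycles are taken with respect to $H$. For a linear subspace $P\subset\PP$ of codimension 2, the hyperplanes through $P$ define a map $\pi_P\colon V\dashrightarrow\PP^1$.

By a {\it rationally connected fibre space} we mean a surjective morphism $\lambda\colon Y\to S$ of projective varieties with $S$ normal, $0<\dim S<\dim Y$, and with rationally connected general fibre. Put
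$$
\beta(7)=3,\qquad \beta(M)=\tfrac12(M-5)(M-4)+1\quad\mbox{for }M\geqslant 8.
$$
We give a new proof of the main theorem of \cite{P21}.\vspace{0.1cm}

{\bf Theorem 1 (Pukhlikov).} {\it There exists a Zariski open set ${\cal U}\subset{\cal W}$, with complement of codimension at least $\beta(M)$, such that for each $W\in{\cal U}$ the double cover $V$ is irreducible, reduced, factorial and terminal, and the following claims hold.

{\rm (i)} If $\lambda\colon Y\to S$ is a rationally connected fibre space and $\chi\colon V\dashrightarrow Y$ is birational, then $\lambda\circ\chi=\gamma\circ\pi_P$ for a linear subspace $P$ of codimension 2 and an isomorphism $\gamma\colon\PP^1\to S$.

{\rm (ii)} If $V'$ is a $\QQ$-factorial terminal Fano variety of Picard number 1, then any birational map $\chi\colon V\dashrightarrow V'$ is an isomorphism.}\vspace{0.1cm}

We also recover the consequences listed in \cite{P21}.\vspace{0.1cm}

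{\bf Corollary 1.} {\it Let $W\in{\cal U}$.

{\rm (i)} $V$ is not birational to a rationally connected fibre space with base of dimension $\geqslant 2$. In particular, it is not rational.

{\rm (ii)} A birational map from $V$ to a Mori fibre space with positive-dimensional base identifies that fibre space with the blow up of $V$ along some $\sigma^{-1}(P)$, fibred by $\pi_P$.

{\rm (iii)} $\mathop{\rm Bir}V=\mathop{\rm Aut}V$.}\vspace{0.1cm}

{\bf Proof of the corollary.} Claims (i) and (iii) are immediate from the theorem. Claim (ii) is proved in Section 5. Q.E.D.\vspace{0.1cm}

The proof in \cite{P21} adapts the long argument of \cite{P10} and relies on it for most of the non-singular case. We assume no results from either paper. The general facts that we do use are stated in Section 3.

Two observations account for most of the simplification. First, a subvariety of codimension 2 and small degree in $\PP$ cannot split in $V$ (Lemma 4). Second, after projecting the self-intersection of a linear system onto a divisor, one can test log canonicity separately on each irreducible component, where it becomes a question about plane curves (Section 7).\vspace{0.3cm}


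{\bf 2. Conditions of general position.} In affine coordinates $z_1,\dots,z_{M+1}$ centred at a point $p\in W$, expand the equation of $W$ into homogeneous terms:
$$
f=q_1+q_2+\dots+q_{2M}.
$$
Let ${\cal U}$ be the set of all $W$ satisfying the two local conditions of \cite{P21}:\vspace{0.1cm}

(R1) $\rk q_2|_{\{q_1=0\}}\geqslant 4$ at each non-singular point of $W$;

(R2) $\rk q_2\geqslant 7$ at each singular point of $W$.\vspace{0.1cm}

\noindent The global condition (R0) of \cite{P21} is not imposed, so our set contains the one considered there.\vspace{0.1cm}

{\bf Theorem 2.} {\it The set ${\cal U}$ is open, and its complement has codimension at least $\beta(M)$.}\vspace{0.1cm}

{\bf Proof.} Restriction to a hyperplane lowers the rank of a quadratic form by at most 2. Hence $(W,p)$ violates one of the conditions exactly when either $q_1=0$ and $\rk q_2\leqslant 6$, or there is a hyperplane $R\ni p$ with $q_1|_R=0$ and $\rk q_2|_R\leqslant 3$. These are closed conditions, so ${\cal U}$ is open.

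Quadratic forms of rank $\leqslant r$ in $N$ variables have codimension $\binom{N-r+1}{2}$. Letting $p$ vary in $\PP$, we see that (R1) and (R2) fail in codimension at least
$$
1+\binom{M-2}{2}-(M+1)\quad\mbox{and}\quad (M+2)+\binom{M-4}{2}-(M+1),
$$
respectively. The second number is $\frac12(M-5)(M-4)+1$, and the first minus the second is $M-8$. So their minimum is $\beta(M)$. Q.E.D.\vspace{0.1cm}

It remains to prove the following statement.\vspace{0.1cm}

{\bf Theorem 3.} {\it If $W$ satisfies {\rm (R1)} and {\rm (R2)}, then $V$ has all the properties listed in Theorem 1.}\vspace{0.1cm}

Fix such a $W$. The letter $F$ will denote the preimage in $V$ of an arbitrary hyperplane. By (R1) and (R2), the branch divisor of $F\to\PP^M$ satisfies
\begin{equation}\label{rankF}
\begin{array}{ll}
\rk q_2|_{\{q_1=0\}}\geqslant 2 & \mbox{at its non-singular points,}\\
\rk q_2\geqslant 4 & \mbox{at its singular points.}
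\end{array}
\end{equation}
At a singular point with $\rk q_2\geqslant r$, some $r$ partial derivatives of $f$ have independent differentials. Therefore
\begin{equation}\label{sing}
\codim(\Sing V\subset V)\geqslant 7,\qquad \codim(\Sing F\subset F)\geqslant 4.
\end{equation}
By Grothendieck's theorem \cite{CL}, a local complete intersection whose singular locus has codimension $\geqslant 4$ is factorial. Apply this to the affine cones over $V$ and $F$. It follows that $V$ and $F$ are irreducible, reduced and factorial, with class group $\ZZ H$. Terminality is checked after Lemma 1.\vspace{0.3cm}


{\bf 3. Linear sections and multiplicities.} We write ``lc'' for ``log canonical''. For a linear system $\Sigma$ on $X$, the discrepancy of a divisor $E$ with respect to $(X,t\Sigma)$ is $a(E,X)-t\ord_E\Sigma$. A pair is canonical if all exceptional divisors have non-negative discrepancy. We use the following published results.\vspace{0.1cm}

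(A) {\it Inversion of adjunction} (\cite[Theorem 5.50]{KM}, \cite{Ka}). Let $X$ be normal and Gorenstein, $G\subset X$ a normal Cartier divisor, and $\Delta$ an effective $\QQ$-Cartier divisor not containing $G$. If $(G,\Delta|_G)$ is lc at a point, then so is $(X,G+\Delta)$. By averaging general members, the same holds for linear systems.\vspace{0.1cm}

(B) {\it Corti's inequality} (\cite[Theorem 3.1]{Co}). Let $o\in C\subset X$ be a germ of a smooth curve on a smooth surface, $\Sigma$ a pencil without fixed components spanned by $D_1,D_2$, and $a,n>0$ rational numbers. If $(X,\frac1n\Sigma+(1-a)C)$ is not lc at $o$, then $(D_1\cdot D_2)_o>4an^2$.\vspace{0.1cm}

(C) {\it Multiplicities on hypersurfaces} (\cite[Proposition 5]{P02}; see also \cite[Proposition 4.3]{dFEM}). Let $X$ be a smooth hypersurface in a projective space, with hyperplane class $h$. Let $Z\equiv dh^k$ be an effective cycle of codimension $k<\frac12\dim X$. Then $\{x\in X\mid\mult_xZ>d\}$ has dimension less than $k$.\vspace{0.1cm}

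(D) If $\Delta$ is an effective $\QQ$-divisor and $\mult_o\Delta\leqslant 1$ at a smooth point $o\in X$, then $(X,\Delta)$ is canonical, hence lc, at $o$ (\cite[3.14.1]{Ko}).\vspace{0.1cm}

We also use two elementary remarks. By Bertini's theorem, a log resolution of a pair, effective or not, restricts to a log resolution on a general member of a free linear system, with the same coefficients. Next, every effective cycle $Z$ on $V$ satisfies
\begin{equation}\label{multdeg}
\mult_oZ\leqslant\deg Z,
\end{equation}
as one sees by intersecting with general members of $|H|$ through $o$.

For $X=V$ or $F$ and a linear subspace $\Pi\subset\sigma(X)$, put $X_\Pi=\sigma^{-1}(\Pi)$.\vspace{0.1cm}

{\bf Lemma 1.} {\it Let $X=V$ or $F$, let $\Sigma$ be a linear system (possibly a single divisor), and let $E$ be a divisor over $X$ whose centre $B$ has codimension $c$. Take a general point $o\in B$ and a general linear subspace $\Pi\ni\sigma(o)$ of dimension $r$, where $2\leqslant r\leqslant c-1$. If $E$ has negative discrepancy with respect to $(X,t\Sigma)$, where $t>0$, then $(X_\Pi,t\Sigma|_{X_\Pi})$ is not lc at $o$.}\vspace{0.1cm}

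{\bf Proof.} First cut by a general subspace of dimension $c$. It meets $B$ in general points. By Bertini's theorem, each of them is the centre of a divisor of negative discrepancy for the restricted pair. Let $o$ be one of these points.

Adding a general hyperplane section through $o$ to the boundary makes that discrepancy less than $-1$. By (A), the restriction of the pair to this section is not lc at $o$. Again by (A), this persists under further general sections through $o$. All these sections are normal at $o$, since they are either smooth there or have a quadratic singularity of rank $\geqslant 3$. Q.E.D.\vspace{0.1cm}

It follows that $V$ is terminal. Indeed, suppose that $E$ is exceptional and $a(E,V)\leqslant 0$. Its centre lies in $\Sing V$; choose a divisor $D$ containing it. Lemma 1 with $r=2$ gives a surface $V_\Pi$ with an ordinary double point at which $(V_\Pi,tD|_{V_\Pi})$ is not lc for any $t>0$. This is absurd.\vspace{0.1cm}

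{\bf Lemma 2.} {\it Let $(X,k)$ be $(F,1)$ or $(V,2)$, and let $Z\sim dH^k$ be an effective cycle on $X$. Then $\mult_BZ\leqslant d$ for every subvariety $B\subset X$ of codimension $k+1$.}\vspace{0.1cm}

{\bf Proof.} Proper intersection with a Cartier divisor does not lower the multiplicities of a cycle. Cut by a general subspace of dimension $2k+1$. By (\ref{sing}), we may then assume that $X=\{y^2=\Phi\}$ is a smooth double cover of $\PP^{2k+1}$ and that $\dim B=k$.

The hypersurface
$$
\widehat X=\{w^{2M}=\Phi\}\subset\PP^{2k+2}
$$
is smooth, and $y=w^M$ defines a finite morphism $\widehat X\to X$ under which $H$ pulls back to $h$. Locally $\widehat X$ is the divisor $\{y=w^M\}$ in $X\times\Aa^1$. So the pull back of $Z$ has multiplicity at least $\mult_BZ$ along the preimage of $B$. Now apply (C). Q.E.D.\vspace{0.1cm}

{\bf Lemma 3.} {\it If $C\subset\PP^2$ is a reduced curve of degree $\delta$, then $(\PP^2,tC)$ is lc for $0<t\leqslant\min(1,2/\delta)$.}\vspace{0.1cm}

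{\bf Proof.} It suffices to treat $t<\min(1,2/\delta)$. The multiplier ideal ${\cal J}$ of $tC$ then defines a finite scheme. Nadel vanishing \cite[Theorem 9.4.8]{La} gives $H^1({\cal J}(-1))=0$, since $t\delta<2$. Thus $H^0({\cal O}(-1))=0$ surjects onto $H^0({\cal O}/{\cal J})$, and ${\cal J}={\cal O}$. Q.E.D.\vspace{0.3cm}


{\bf 4. The method of maximal singularities.} Let $\Sigma\subset|2nH|$, where $2n$ is a positive integer, be a {\it mobile} linear system on $V$, that is, one without fixed components. An exceptional divisor of negative discrepancy for $(V,\frac1n\Sigma)$ is called a {\it maximal singularity} of $\Sigma$. The main step is the following theorem.\vspace{0.1cm}

{\bf Theorem 4.} {\it The centre of any maximal singularity of $\Sigma$ is $\sigma^{-1}(P)$ for some linear subspace $P\subset\PP$ of codimension 2.}\vspace{0.1cm}

We prove it in Sections 6--8. In this section and the next we deduce Theorem 3 from it, starting with the fibres of $\pi_P$.\vspace{0.1cm}

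{\bf Proposition 1.} {\it For every $F$ and every effective divisor $D\sim mH$ on $F$ with $m>0$, the pair $(F,\frac1mD)$ is canonical.}\vspace{0.1cm}

{\bf Proof.} Canonicity is preserved by convex combinations and the class group of $F$ is $\ZZ H$, so we may take $D$ prime. Suppose that an exceptional divisor with centre $B$ has negative discrepancy. By (D) and Lemma 2, $B$ has codimension $\geqslant 3$. Lemma 1 gives a point $o$ such that, for a general plane $\Pi$ through $p=\sigma(o)$, the pair $(F_\Pi,\frac1mD|_{F_\Pi})$ is not lc at $o$. We show that in fact it is lc there.

Suppose that $p\notin W$. Then $\sigma$ is \'etale at $o$, and $\sigma(D)\cap\Pi$ is a reduced curve of degree at most $2m$. Lemma 3 applies.

Suppose that $p\in W$ and $F$ is smooth at $o$. Let $T\subset F$ be the preimage of the tangent hyperplane to the branch divisor at $p$. It is a prime divisor with $\mult_oT=2$. If $D=T$, then $D|_{F_\Pi}$ has a node at $o$ by (\ref{rankF}), and the pair is lc. If $D\ne T$, then (\ref{multdeg}) gives
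$$
2\mult_oD\leqslant\mult_o(D\cdot T)\leqslant 2m,
$$
and (D) contradicts the assumption $o\in B$.

Finally, suppose that $o\in\Sing F$, and blow it up. The exceptional divisor $E$ is a quadric of rank $\geqslant 5$. Write the pull back of $D$ as $D^++\nu E$. The divisor $D^+|_E$ has degree $2\nu=\mult_oD\leqslant 2m$. Every prime divisor on $E$ has degree $\geqslant 2$, so the coefficients of $D^+|_E$ are at most $m$. The strict transform $F_\Pi^+$ meets $E$ in a smooth conic $C$, which is transversal to $\Supp D^+|_E$ by Bertini's theorem. Hence $(C,\frac1mD^+|_C)$ is lc, and by (A) so is $(F_\Pi^+,C+\frac1mD^+|_{F^+_\Pi})$ along $C$. Since $F_\Pi^+\to F_\Pi$ is crepant and $\nu\leqslant m$, the original pair is lc at $o$. Q.E.D.\vspace{0.1cm}

Given $P$, let $V^+\subset V\times\PP^1$ be the blow up of $\sigma^{-1}(P)$. Its fibres over $\PP^1$ are the preimages $F$ of the hyperplanes through $P$. By (\ref{sing}) and Grothendieck's theorem, $V^+$ is factorial. The subscheme $\sigma^{-1}(P)$ generates the class group of $F$, so it is a prime divisor on $F$. Therefore the exceptional divisor $E_P$ is prime, and
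$$
F\sim H-E_P,\qquad -K_{V^+}\sim 2H-E_P\sim H+F,\qquad \mathop{\rm Pic}V^+=\ZZ K_{V^+}\oplus\ZZ F.
$$

{\bf Proposition 2.} {\it If $\Sigma^+\subset|-mK_{V^+}+lF|$ is mobile and $m>0$, then $(V^+,\frac1m\Sigma^+)$ is canonical.}\vspace{0.1cm}

{\bf Proof.} Consider an exceptional divisor of negative discrepancy. If its centre dominates $\PP^1$, the restriction of the pair to a general fibre is not canonical. If its centre lies in a fibre $F$, then $(V^+,F+\frac1m\Sigma^+)$ is not lc, and by (A) neither is the restriction to $F$. Both conclusions contradict Proposition 1. Q.E.D.\vspace{0.1cm}

Now let $\Sigma\subset|2nH|$ be any mobile system. If it has no maximal singularity, put $V^\sharp=V$, $m=n$ and $l=0$. Otherwise Theorem 4 and (D) give a subspace $P$ with $\mu=\mult_{\sigma^{-1}(P)}\Sigma>n$, and we put $V^\sharp=V^+$. The strict transform of $\Sigma$ on $V^+$ lies in $|-mK_{V^+}+lF|$, where
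$$
m=2n-\mu,\qquad l=2(\mu-n)>0.
$$
Restriction to a general fibre shows that $m\geqslant 0$. If $m=0$, then $\Sigma$ is composed with the pencil defining $\pi_P$.

If $m>0$, then in both cases the strict transform of $\frac1m\Sigma$ gives a canonical pair on $V^\sharp$. Let $\alpha\colon\widetilde V\to V^\sharp$ be a resolution on which the strict transform of $\Sigma$ is free, with class $L$. Then
\begin{equation}\label{adj}
K_{\widetilde V}+\tfrac1mL\sim_\QQ\tfrac lmF+E_\alpha,
\end{equation}
where $E_\alpha$ is effective and $\alpha$-exceptional. We suppress pull backs in the notation, and the term with $F$ is absent when $V^\sharp=V$.\vspace{0.1cm}

{\bf Proof of claim (i) of Theorem 1.} Let $\Sigma$ be the strict transform on $V$ of the pull back of a very ample system on $S$. Suppose that $m>0$, and choose $\widetilde V$ dominating $Y$. The class $L$ is trivial on a general fibre of $\widetilde V\to S$. By (\ref{adj}), that fibre has non-negative Kodaira dimension, which is false.

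So $m=0$, and $\lambda\circ\chi=\gamma\circ\pi_P$ for a surjective morphism $\gamma\colon\PP^1\to S$. The general fibre of $\lambda$ is irreducible, so $\gamma$ is birational. Since $S$ is normal, $\gamma$ is an isomorphism. Q.E.D.\vspace{0.3cm}


{\bf 5. The biregular claims.} We now prove claim (ii) of Theorem 1. Let $\Sigma$ be the strict transform of a very ample system $|-m'K_{V'}|$. It is not composed with a pencil, so (\ref{adj}) holds. Choose $\widetilde V$ so that $\alpha'\colon\widetilde V\to V'$ is a morphism. Since $V'$ is terminal,
\begin{equation}\label{adj2}
K_{\widetilde V}+\tfrac1mL\sim_\QQ\left(\tfrac1m-\tfrac1{m'}\right)L+E',
\end{equation}
where $E'$ is effective and its components are exactly the $\alpha'$-exceptional divisors.

By (\ref{adj2}), the Iitaka dimension of $K_{\widetilde V}+\frac1mL$ is $-\infty$, $0$ or $M+1$ according as $m>m'$, $m=m'$ or $m<m'$. By (\ref{adj}), it is $0$ if $V^\sharp=V$ and $1$ if $V^\sharp=V^+$. Hence $V^\sharp=V$, $m=m'$ and $E'\sim_\QQ E_\alpha$. An effective exceptional divisor is the only effective $\QQ$-divisor in its class, so $E'=E_\alpha$.

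Thus $\alpha$ contracts every divisor contracted by $\alpha'$. Each of the two morphisms contracts exactly $\rho(\widetilde V)-1$ divisors, so $\chi$ is an isomorphism in codimension 1. It therefore identifies the anticanonical rings of the Fano varieties $V$ and $V'$, and is an isomorphism. This proves Theorem 3, granted Theorem 4.\vspace{0.1cm}

Next we prove claim (ii) of Corollary 1. Let $V'$ be the total space of the Mori fibre space. The proof of Theorem 1(i) used only that the general fibre is irreducible of negative Kodaira dimension. So the base is $\PP^1$, and for some $P$ we get a birational map $V^+\dashrightarrow V'$ over $\PP^1$.

Take a very ample system $|-m'K_{V'}+l'F|$. By Proposition 2, its strict transform satisfies (\ref{adj}) with $V^\sharp=V^+$, for some $m>0$ and $l\in\ZZ$. It also satisfies (\ref{adj2}) with the extra summand $\frac{l'}{m'}F$. Comparing Iitaka dimensions on a general fibre gives $m=m'$. Then $E'-E_\alpha$ is equivalent to a multiple of $F$, so it is numerically trivial over both $V^+$ and $V'$. The negativity lemma \cite[Lemma 3.39]{KM}, applied to $\alpha$ and to $\alpha'$, gives $E'=E_\alpha$.

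Both varieties have Picard number 2, so as above the map is an isomorphism in codimension 1. Both anticanonical classes are ample over $\PP^1$, so it is an isomorphism. Q.E.D.\vspace{0.3cm}


{\bf 6. Centres of codimension 2 and 3.} We turn to the proof of Theorem 4. Let $B$ be the centre of a maximal singularity. Replace $\Sigma$ by a general pencil in it; the pencil is mobile and has the same maximal singularity. For general $D_1,D_2\in\Sigma$, let
$$
Z=D_1\cdot D_2\sim 4n^2H^2,\qquad\deg Z=8n^2,
$$
be the {\it self-intersection} of $\Sigma$.\vspace{0.1cm}

{\bf Lemma 4.} {\it Let $A\subset\PP$ be an irreducible subvariety of codimension 2 and degree $\delta\leqslant 7$. Then $A\not\subset W$, and $\sigma^{-1}(A)$ is irreducible.}\vspace{0.1cm}

{\bf Proof.} Cutting by a general $\PP^6$, we may assume by (\ref{sing}) that $W\subset\PP^6$ is smooth and $\dim A=4$. By the Lefschetz theorem, every subvariety of codimension 1 or 2 in $W$ has degree divisible by $2M\geqslant 14$. In particular, $A\not\subset W$.

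Suppose that $\sigma^{-1}(A)$ is reducible. Then the affine equation of $W$ is a square in ${\mathbb C}(A)$, so all coefficients of the cycle $A\cdot W$ are even. Its degree $2M\delta$ is therefore divisible by $4M$, whence $\delta\leqslant 6$. Let $\Gamma$ be a component of $A\cap W$; it has dimension 3 and degree $\geqslant 14$. A general curve section of $A$ has at most $\binom{\delta-1}{2}\leqslant 10$ singular points, so $\Gamma\not\subset\Sing A$. Since $\Phi|_A$ vanishes doubly along $\Gamma$, the differential $d\Phi$ is conormal to $A$ at every point of $\Gamma\setminus\Sing A$.

Fix such a point $p$. The cone over $A$ with a general point as vertex is a hypersurface of degree $\delta$, smooth at $p$. The differentials of the equations of these cones span the conormal space of $A$ at $p$. So there is a form $\Psi$ of degree $\delta$ that vanishes on $A$ and has $d\Psi(p)=d\Phi(p)\neq 0$.

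Near $p$ on $\Gamma$, both $d\Psi$ and $d\Phi$ are sections of the conormal bundle of $A$. This bundle has rank 2, so their proportionality is expressed by one equation. Consequently the gradients of $\Psi$ and $\Phi$ are proportional along some irreducible projective curve $C\subset\Gamma$ through $p$. The gradient of $\Phi$ vanishes nowhere, so the coefficient of proportionality is a regular section of ${\cal O}_C(\delta-2M)$. It is non-zero at $p$, although $\delta<2M$. This is a contradiction. Q.E.D.\vspace{0.1cm}

{\bf Proposition 3.} {\it If $\codim B=2$, then $B=\sigma^{-1}(P)$ for a linear subspace $P$.}\vspace{0.1cm}

{\bf Proof.} By (D) we have $\mu=\mult_B\Sigma>n$. Since $Z\geqslant\mu^2B$, we get $\deg B\leqslant 7$. By Lemma 4, the variety $A=\sigma(B)$ is not contained in $W$, and $B=\sigma^{-1}(A)$.

The hypersurfaces $\sigma_*D_1$ and $\sigma_*D_2$ have degree $4n$ and multiplicity at least $2\mu>2n$ along $A$. So they contain every secant line of $A$. They have no common component, because $\Sigma$ is mobile. Thus the secant variety of $A$ has codimension $\geqslant 2$ and coincides with $A$, which means that $A$ is linear. Q.E.D.\vspace{0.1cm}

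{\bf Proposition 4.} {\it The centre $B$ does not have codimension 3.}\vspace{0.1cm}

{\bf Proof.} Otherwise $V$ is smooth at a general point of $B$. As in Lemma 1, the restriction of $(V,\frac1n\Sigma)$ to a general smooth surface germ through that point is not lc. Then (B) with $a=1$ gives the classical inequality $\mult_BZ>4n^2$, contrary to Lemma 2. Q.E.D.\vspace{0.3cm}


{\bf 7. Centres of codimension $\geqslant 4$: the non-singular case.} The two remaining cases rest on the projection inequality of de Fernex, Ein and Musta\c{t}\u{a} \cite[Theorem 1.1]{dFEM}. We need a local version with a negative boundary, so we include their argument.\vspace{0.1cm}

{\bf Lemma 5.} {\it Let $\pi\colon X\to S$ be a smooth morphism of relative dimension 1 between smooth varieties, and $G$ an effective $\QQ$-divisor on $S$. Let $\Sigma$ be a mobile pencil on $X$ with self-intersection $Z$, and let $x$ be an isolated point of $\Supp Z\cap\pi^{-1}(\pi(x))$. If $(X,\frac1n\Sigma-\pi^*G)$ is not lc at $x$, then
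$$
\left(S,\ \tfrac1{4n^2}\pi_*Z-G\right)
$$
is not lc at $\pi(x)$. Here $\pi_*Z$ is the direct image of the germ of $Z$ at $x$.}\vspace{0.1cm}

{\bf Proof.} After an \'etale base change and shrinking $X$, we may assume that $\Supp Z$ is finite over $S$ and that $x$ is its only point over $\pi(x)$. Take a divisor $E$ of discrepancy $<-1$ whose centre contains $x$. This centre lies in $\Supp Z$, so the restriction of $\ord_E$ to ${\mathbb C}(S)$ is non-trivial. A non-trivial restriction of a divisorial valuation is divisorial (see \cite[Section 1]{dFEM}). So it is a multiple of $\ord_\Gamma$ for a prime divisor $\Gamma$ on a smooth model $g\colon S'\to S$, with $g$ proper and birational. Put
$$
a=1+\ord_\Gamma(K_{S'/S}+g^*G)>0.
$$
We must show that $\ord_\Gamma g^*\pi_*Z>4an^2$.

Let $\pi'\colon X'=X\times_SS'\to S'$, and let $\Sigma'$ be the full pull back of $\Sigma$. Its base locus is finite over a proper closed subset of $S'$, so $\Sigma'$ is mobile. Let $Z'$ be its self-intersection. The centre $B'$ of $E$ on $X'$ lies in $\Supp Z'$ and dominates $\Gamma$, so it is a component of $Z'$.

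Since $K_{X'/X}=\pi'^*K_{S'/S}$, the log pull back of our pair near a general point of $B'$ is
$$
\left(X',\ \tfrac1n\Sigma'+(1-a)\pi'^*\Gamma\right).
$$
It is not lc along $B'$. By (B), applied on a general surface transversal to $B'$, the coefficient of $B'$ in $Z'$ exceeds $4an^2$. Finally, $\pi'_*Z'=g^*\pi_*Z$ over a neighbourhood of $\pi(x)$: both sides are defined by the pull back of the resultant of the Weierstrass polynomials of two general members of $\Sigma$. Q.E.D.\vspace{0.1cm}

{\bf Proposition 5.} {\it If $\codim B\geqslant 4$, then $B\subset\Sing V$.}\vspace{0.1cm}

{\bf Proof.} Suppose not. Take a general point $o\in B$ and a general 3-plane $\Pi$ through $p=\sigma(o)$. The threefold $X=V_\Pi$ is smooth at $o$, and $(X,\frac1n\Sigma|_X)$ is not lc at $o$ by Lemma 1. Write $Z=\sum a_iY_i$ with $Y_i$ irreducible, and put
$$
C_i=Y_i\cdot X,\qquad\delta_i=\deg\sigma(Y_i).
$$
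By Bertini's theorem, $\sigma(Y_i)\cdot\Pi$ is a reduced curve of degree $\delta_i$.

Choose a general affine chart of $\Pi$ and general coordinates $z_1,z_2,z_3$ centred at $p$. We work over this chart, where $X=\{y^2=f(z_1,z_2,z_3)\}$. For $s\in{\mathbb C}$ define
$$
\pi_s=\bigl(z_1+s(y-y(o)),\ z_2\bigr)\colon X\to\Aa^2,\qquad\Delta_i(s)=\frac2{\deg Y_i}\,(\pi_s)_*C_i.
$$
Every $\pi_s$ is finite on each $C_i$, because $z_2$ is. The map $\pi_0$ is $\sigma$ followed by the projection from a general point of $\Pi$. It is smooth at $o$: this is clear if $p\notin W$, and if $p\in W$ then $y,z_1,z_2$ are local coordinates at $o$. So $\pi_s$ is smooth at $o$ for general $s$. By Lemma 5 with $G=0$, the divisor
$$
\frac1{4n^2}(\pi_s)_*(Z\cdot X)=\sum_i\frac{a_i\deg Y_i}{8n^2}\,\Delta_i(s)
$$
is then not lc at the origin. The right-hand side is a convex combination. We obtain a contradiction by showing that each $\Delta_i(s)$ is lc at the origin for general $s$.

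First suppose that $\sigma(Y_i)$ is not a linear subspace through $p$. If $\delta_i=1$, then $\Delta_i(0)$ misses the origin. If $\delta_i\geqslant 2$, then $\Delta_i(0)$ is $2/\delta_i$ times a reduced plane curve of degree $\delta_i$, and it is lc by Lemma 3. The divisors $\Delta_i(s)$ are the fibres of one effective $\QQ$-divisor on $\Aa^2\times\Aa^1$, a multiple of the direct image of $C_i\times\Aa^1$. By (A) this divisor is lc near $(0,0)$. By Bertini's theorem, $\Delta_i(s)$ is lc at the origin for general $s$.

Now suppose that $\Lambda=\sigma(Y_i)$ is a linear subspace through $p$. By Lemma 4, $Y_i=\sigma^{-1}(\Lambda)$ has degree 2. So $C_i$ is the curve $\{y^2=f|_\ell\}$, where $\ell=\Lambda\cap\Pi$ is a general line in $\Lambda$ through $p$. For $s\neq 0$ the map $\pi_s$ embeds this curve in $\Aa^2$, with image $\Delta_i(s)$.

The function $f|_\ell$ vanishes at $p$ to order at most 2. Indeed, if $p\in W$ and $q_1|_\Lambda=0$, then $\Lambda$ is a hyperplane in $\{q_1=0\}$, and $q_2|_\Lambda\neq 0$ by (R1). Thus $\Delta_i(s)$ is smooth or nodal at the origin, hence lc. Q.E.D.\vspace{0.3cm}


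{\bf 8. Centres of codimension $\geqslant 4$: the singular case.} Here we apply Lemma 5 after one blow up.\vspace{0.1cm}

{\bf Proposition 6.} {\it The centre $B$ is not contained in $\Sing V$.}\vspace{0.1cm}

{\bf Proof.} Suppose that it is, so that $\codim B\geqslant 7$. Take a general point $o\in B$ and a general 7-plane $\Pi$ through $p=\sigma(o)$. Restrict $\Sigma$ and $Z$ to $X=V_\Pi$, keeping the notation. By (R2), $o$ is an ordinary double point of $X$. Its blow up $X^+$ is smooth along the exceptional divisor $E$, which is a smooth six-dimensional quadric.

Put $\nu=\ord_E\Sigma$. Write the self-intersection of the strict transform $\Sigma^+$ as $Z^++Z_E$, where $Z^+$ is the strict transform of $Z$ and $Z_E$ is an effective divisor on $E$. The cycle $\Theta=Z^+\cdot E$ has codimension 2 on $E$, and by (\ref{multdeg})
$$
2\nu^2+\deg Z_E=\deg\Theta=\mult_oZ\leqslant 8n^2.
$$
In particular, $c=3-\nu/n$ is positive, and
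\begin{equation}\label{vert}
\deg Z_E\leqslant 8n^2-2\nu^2\leqslant 12n^2-4n\nu=4cn^2.
\end{equation}
By the Lefschetz theorem, $\Theta\equiv dh^2$ on $E$, with $d\leqslant 4n^2$. So by (C) the points where $\Theta$ has multiplicity greater than $4n^2$ form a set of dimension at most 1.

Let $N\subset E$ be the closed set of points at which the pair
\begin{equation}\label{pair}
\left(X^+,\ \tfrac1n\Sigma^+-cE\right)
\end{equation}
is not lc. We claim that $\dim N\geqslant 2$. Take a general 5-plane $\Pi'\subset\Pi$ through $p$. The strict transform $V^+_{\Pi'}$ is cut out on $X^+$ by two general members of the free system $|H-E|$. The exceptional divisor of $V^+_{\Pi'}\to V_{\Pi'}$ has discrepancy 3. So the restriction of (\ref{pair}) to $V^+_{\Pi'}$ is the log pull back of $(V_{\Pi'},\frac1n\Sigma|_{V_{\Pi'}})$, and the latter pair is not lc at $o$ by Lemma 1. By Bertini's theorem, $V^+_{\Pi'}$ must meet $N$. This proves the claim.

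We can therefore choose $x\in N$ with $\mult_x\Theta\leqslant 4n^2$. Let $e$ be a local equation of $E$ at $x$, and let $u_1,\dots,u_5$ be general functions vanishing at $x$. Consider
$$
\pi=(e,u_1,\dots,u_5)\colon(X^+,x)\to(\Aa^6,0),
$$
and let $G\subset\Aa^6$ be the first coordinate hyperplane, so that $E=\pi^*G$. The map $\pi$ is smooth, and its fibre through $x$ is a general curve germ in $E$. Thus Lemma 5 applies, and
$$
\left(\Aa^6,\ \tfrac1{4n^2}\pi_*Z^++\tfrac1{4n^2}\pi_*Z_E-cG\right)
$$
is not lc at the origin.

On the other hand, $\pi_*Z_E=(\mult_xZ_E)\,G\leqslant 4cn^2G$ by (\ref{vert}). Intersecting $\pi_*Z^+$ with the last coordinate axis and using the projection formula, we also get
$$
\mult_0\pi_*Z^+\leqslant\bigl(\Theta\cdot\{u_1=\dots=u_4=0\}\bigr)_x=\mult_x\Theta\leqslant 4n^2.
$$
So the pair is lc by (D), a contradiction. Q.E.D.\vspace{0.1cm}

Propositions 3--6 prove Theorem 4, and with it Theorems 3 and 1.\vspace{0.3cm}


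{\bf 9. Historical remarks.} General non-singular double spaces of index two were treated by Pukhlikov in \cite{P10}. Theorem 1 is his extension of that work in \cite{P21}. We have kept his overall plan: find a maximal subvariety $\sigma^{-1}(P)$, blow it up, and use the canonical thresholds of the fibres. Sections 4 and 5 are a form of the usual Noether--Fano argument.

Proposition 1 is also due to Pukhlikov \cite{P05,P15}, and is proved here for completeness. The use of the tangent section $T$ is his, and the last case is a variant of Corti's estimate at a node \cite{Co}. Lemmas 1 and 3 are standard; a more general form of Lemma 3 is in \cite[Section 3]{dFEM}. Bounds like Lemma 2 for weighted complete intersections, along subvarieties of larger dimension, were obtained by Zhuang \cite[Lemma 3.2]{Zh} by another method.

In codimension 2, the secant line argument comes from \cite[Subsection 2.1]{P10}. In \cite{P10,P21} the split subvarieties of degrees 2, 4 and 6 are excluded separately, with four subcases in degree 4. Lemma 4 shows that such subvarieties do not exist. Its last step is the classical comparison of the gradients of two tangent hypersurfaces of different degrees.

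The idea of projecting the self-intersection goes back to \cite{P02}, and Lemma 5 is an adaptation of \cite{dFEM}. Its combination with convexity and the family $\pi_s$ in Proposition 5 takes the place of the $8n^2$-inequality and of \cite[\S 6]{P10}.

In \cite{P21}, Proposition 6 is deduced from the main theorem of \cite{P17}. Our proof borrows from \cite{P17} the use of two nested linear sections and of the bound (C) on the exceptional divisor; see also \cite[Section 4]{Zh}. It replaces the resolution graph and the counting of multiplicities by a second application of Lemma 5. The separate treatment of $Z^+$ and $Z_E$ is in the spirit of Corti's inequality for horizontal and vertical cycles \cite{Co}.

\begin{thebibliography}{99}

\bibitem{CL} Call F. and Lyubeznik G., A simple proof of Grothendieck's theorem on the parafactoriality of local rings, Contemp. Math. {\bf 159} (1994), 15--18.

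\bibitem{Co} Corti A., Singularities of linear systems and 3-fold birational geometry, in: Explicit Birational Geometry of 3-folds, London Math. Soc. Lecture Note Ser. {\bf 281} (2000), 259--312.

\bibitem{dFEM} de Fernex T., Ein L. and Musta\c{t}\u{a} M., Bounds for log canonical thresholds with applications to birational rigidity, Math. Res. Lett. {\bf 10} (2003), 219--236.

\bibitem{Ka} Kawakita M., Inversion of adjunction on log canonicity, Invent. Math. {\bf 167} (2007), 129--133.

\bibitem{Ko} Koll\'ar J., Singularities of pairs, Proc. Sympos. Pure Math. {\bf 62}, Part 1 (1997), 221--287.

\bibitem{KM} Koll\'ar J. and Mori S., Birational Geometry of Algebraic Varieties, Cambridge University Press, 1998.

\bibitem{La} Lazarsfeld R., Positivity in Algebraic Geometry II, Springer, 2004.

\bibitem{P02} Pukhlikov A. V., Birationally rigid Fano hypersurfaces, Izv. Math. {\bf 66} (2002), 1243--1269.

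\bibitem{P05} Pukhlikov A. V., Birational geometry of Fano direct products, Izv. Math. {\bf 69} (2005), 1225--1255.

\bibitem{P10} Pukhlikov A. V., Birational geometry of Fano double spaces of index two, Izv. Math. {\bf 74} (2010), 925--991.

\bibitem{P15} Pukhlikov A. V., Birationally rigid Fano fibre spaces. II, Izv. Math. {\bf 79} (2015), 809--837.

\bibitem{P17} Pukhlikov A. V., The $4n^2$-inequality for complete intersection singularities, Arnold Math. J. {\bf 3} (2017), 187--196.

\bibitem{P21} Pukhlikov A. V., Birational geometry of singular Fano double spaces of index two, Sb. Math. {\bf 212} (2021), 551--566; arXiv:1912.04817.

\bibitem{Zh} Zhuang Z., Birational superrigidity is not a locally closed property, arXiv:1901.00078.

\end{thebibliography}

\end{document}
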